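# The Krause–Zahlten cross number conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Zahlten conjectured a formula for the largest cross number of a minimal zero-sum sequence over a finite abelian group. We disprove this conjecture and its counterpart for zero-sum free sequences. Both fail for $C_2^{12}\oplus C_3^s$ when $s$ is large, and there are counterexamples of every even exponent that is not a power of $2$. For every odd prime $q$, every $r$ and all large $s$, we determine the cross number of $C_2^r\oplus C_q^s$ exactly in terms of covering radii of binary codes. For large $r$ it exceeds the conjectured value by an amount of order $2^{r/2}/q$. We also show that for the groups $C_n^r$ the conjectured value is correct up to an absolute constant factor.

## 1. Introduction

Let $G$ be a nontrivial finite abelian group. A *sequence* over $G$ is a finite multiset of elements of $G$. It is *zero-sum free* if no nonempty subsequence has sum $0$. It is a *minimal zero-sum sequence* if it is nonempty, has sum $0$, and all its proper subsequences are zero-sum free. The *cross number* of $S=g_1\cdots g_\ell$ is
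$$\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\operatorname{ord}(g_i)}.$$
Let $\mathsf k(G)$ be the largest cross number of a zero-sum free sequence over $G$, and let $\mathsf K(G)$ be the largest cross number of a minimal zero-sum sequence. Krause [Kr] introduced the cross number to study factorization in number fields, and it is a basic invariant in the arithmetic of Krull monoids [GH].

Write $G=\bigoplus_i C_{p_i^{a_i}}$ with the $p_i$ prime, and put
$$\mathsf k^*(G)=\sum_i\bigl(1-p_i^{-a_i}\bigr),\qquad \mathsf K^*(G)=\mathsf k^*(G)+\frac1{\exp G}.$$
Taking $p_i^{a_i}-1$ copies of a generator of each summand shows that $\mathsf k(G)\ge\mathsf k^*(G)$. Appending to a zero-sum free sequence the negative of its sum gives a minimal zero-sum sequence. Hence
$$\mathsf K(G)-\mathsf K^*(G)\ \ge\ \Delta(G):=\mathsf k(G)-\mathsf k^*(G)\ \ge\ 0. \tag{1}$$

**Conjecture** (Krause and Zahlten [KZ], 1991; see [He, Conjecture 1]). Every finite abelian group satisfies $\mathsf K(G)=\mathsf K^*(G)$, and hence $\mathsf k(G)=\mathsf k^*(G)$.

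### Previous results

- Geroldinger [Ge] proved the conjecture for $p$-groups.
- Geroldinger and Schneider [GS] proved it for $C_{p^a}\oplus C_{p^b}\oplus C_q^s$ and some other families.
- He [He] showed that the equality $\mathsf k=\mathsf k^*$ passes from $G$ to $C_{p^a}\oplus G$ when $p$ is small enough compared with the primes dividing $|G|$.
- Kim [Ki] extended He's theorem. He also proved the conjecture for $C_{q^a}\oplus H$ with $H$ any abelian $p$-group.
- For $G$ of rank $r$ and exponent $n$, the known general bounds are $\mathsf k(G)\le\log|G|$ (see [GH, §5.5]) and Girard's bound $\mathsf k(G)=O_r(\omega(n))$ [Gi]. Here $\omega(n)$ is the number of primes dividing $n$.

Several conjectures on the Davenport constant were disproved in 2026 [Wa, GGWZ]. Wang [Wa] also disproved a different conjecture, due to Girard, on the cross numbers of long sequences. To our knowledge no counterexample to the Krause–Zahlten conjecture was known; see [BS, Zh] for recent work on it.

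### New results

**Theorem 1.** Let $q$ be an odd prime and let $r\geq1$ satisfy $2^{(r-1)/2}>qr$. There is an $s_0$ such that every finite abelian group $G$ with $2$-rank at least $r$ and $q$-rank at least $s_0$ satisfies
$$\mathsf k(G)>\mathsf k^*(G)\qquad\text{and}\qquad\mathsf K(G)>\mathsf K^*(G).$$
For example, $\Delta(C_2^{12}\oplus C_3^s)\ge 5/3$ for all large $s$. Moreover, if $n$ is even and not a power of $2$, there is an $\varepsilon_n>0$ such that $\mathsf k(C_n^t)\ge(1+\varepsilon_n)\,\mathsf k^*(C_n^t)$ for all large $t$.

Theorem 1 follows from an exact formula. The *covering radius* $\rho(L)$ of a subspace $L\le\mathbb F_2^N$ is the largest Hamming distance from a vector of $\mathbb F_2^N$ to $L$. Put
$$\beta(j)=\max\{\,N-2\rho(L)\ :\ N\ge0,\ L\le\mathbb F_2^N,\ \dim L\le j\,\}.$$
Then $\beta(0)=0$, and $\beta(j)=\Theta(2^{j/2})$ by Lemma 4 below.

**Theorem 2.** Let $q$ be an odd prime, let $r,s\ge1$, and let $G=C_2^r\oplus C_q^s$. Then
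$$\mathsf K(G)-\mathsf K^*(G)=\mathsf k(G)-\mathsf k^*(G)\le\max_{0\le j\le r}\frac{\beta(j)-qj}{2q},$$
and equality holds for all $s\ge s_0(q,r)$.

So the conjecture holds for $C_2^r\oplus C_q^s$ for every $s$ if and only if $\beta(j)\le qj$ for all $j\le r$. The least $r$ for which this fails is $2\log_2q+2\log_2\log_2q+O(1)$.

Our last result shows that for the groups $C_n^r$ the conjecture fails by at most a bounded factor.

**Theorem 3.** There is an absolute constant $C$ such that $\mathsf k(G)\le C\,r\,\omega(n)$ for every finite abelian group $G$ of rank $r$ and exponent $n>1$. In particular, $\mathsf k(C_n^r)\le 2C\,\mathsf k^*(C_n^r)$.

### Method

Adjoining one summand $C_q$ and $q-1$ terms of order $q$ increases $\mathsf k(S)$ and $\mathsf k^*(G)$ by the same amount. We regard this step as a gate in a nondeterministic circuit. Gates cost nothing, so we may use as many as we like. Each output coordinate, on the other hand, costs $(q-1)/q$.

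We show that a circuit with $\lceil\rho(L)/(q-1)\rceil$ outputs can separate $0$ from all other words of the dual code $L^\perp$. The inputs correspond to $N$ terms of order dividing $2q$. They contribute at least $N/(2q)$, while the outputs cost about $\rho(L)/q$ and the binary coordinates cost $(\dim L)/2$. For a first-order Reed–Muller code, $N-2\rho(L)\ge\sqrt N$ and $\dim L=1+\log_2N$, so the contribution exceeds the cost when $N$ is large.

Three ingredients have precedents. The first gate in Lemma 6 is a prime-modulus analogue of the two-choice device in [GGWZ, Lemma 3.1]. The upper bound in Theorem 2 is a short refinement of Liu's covering radius bound for zero-sum free sequences [Li, Theorem 3.1]. The proof of Theorem 3 is a weighted form of the probabilistic method that Wang [Wa] used for the Davenport constant. The main new contribution is the construction in Sections 3 and 4, which attains the covering radius bound.

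## 2. Covering radii and the upper bound

For $h_1,\dots,h_N\in\mathbb F_2^j$, let
$$L(h)=\{(\lambda\cdot h_1,\dots,\lambda\cdot h_N):\lambda\in\mathbb F_2^j\}.$$
Every subspace of $\mathbb F_2^N$ of dimension at most $j$ has this form, and $L(h)^\perp=\{x:\sum_i x_ih_i=0\}$. Since $\sum_i(-1)^{w_i+c_i}=N-2\operatorname{dist}(w,c)$, we have
$$N-2\rho(L(h))=\min_{\epsilon\in\{\pm1\}^N}\ \max_{\lambda\in\mathbb F_2^j}\ \sum_{i=1}^N\epsilon_i(-1)^{\lambda\cdot h_i}. \tag{2}$$

The following estimates are standard.

**Lemma 4.** For $j\ge1$ we have $2^{(j-1)/2}\le\beta(j)\le c\,2^{j/2}$, where $c$ is an absolute constant.

*Proof.* Let $h_1,\dots,h_N$ be the $N=2^{j-1}$ vectors with first coordinate $1$. For any signs $\epsilon_i$, orthogonality of characters shows that the sum in (2) has mean square $N$ over $\lambda$. Changing the first coordinate of $\lambda$ negates the sum. Its maximum is therefore at least $\sqrt N$.

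For the upper bound, take any $h_1,\dots,h_N$. Pair off equal vectors as long as possible, and give the two members of each pair opposite signs. At most $2^j$ vectors remain, which already gives $\beta(j)\le2^j$. Spencer's theorem [Sp] says that for every real $k\times k$ matrix $A$ with entries in $[-1,1]$ there is an $\epsilon\in\{\pm1\}^k$ with $\|A\epsilon\|_\infty\le c\sqrt k$. Apply it with $k=2^j$ to the matrix $((-1)^{\lambda\cdot h_i})$ of the remaining vectors, padded with zero columns. ∎

The next lemma is a form of the classical group algebra method [Ol; GH, §5.5]. Let $\Omega$ be an algebraic closure of $\mathbb F_q$, and write $\widehat H=\operatorname{Hom}(H,\Omega^\times)$.

**Lemma 5.** Let $q$ be any prime and let $G=H\oplus P$, where $q\nmid|H|$ and $P$ is a subgroup of $C_{q^a}^s$. Let $(h_i,u_i)_{i\in I}$ be a zero-sum free sequence over $G$, and let $\alpha_i\in\Omega$ for $i\in I$. Then there is a $\chi\in\widehat H$ such that the set $I_\chi=\{i:\alpha_i\chi(h_i)=1\}$ satisfies
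$$u_i\ne0\ \text{ for all } i\in I_\chi,\qquad\sum_{i\in I_\chi}\frac1{\operatorname{ord}(u_i)}\le s(1-q^{-a}).$$

*Proof.* We may assume $P=C_{q^a}^s$. Write $[g]$ for the basis element of $\Omega[G]$ corresponding to $g$. Since the sequence is zero-sum free, the product $\prod_i(1-\alpha_i[(h_i,u_i)])$ has coefficient $1$ at $[0]$, so it is nonzero.

Since $q\nmid|H|$, the maps $[(h,u)]\mapsto\chi(h)[u]$ together give an isomorphism $\Omega[G]\to\prod_{\chi\in\widehat H}\Omega[P]$. Choose $\chi$ for which the image of the product is nonzero. Then
$$\prod_{i\in I_\chi}(1-[u_i])\ne0,$$
and in particular $u_i\ne0$ for all $i\in I_\chi$.

We have $\Omega[P]\cong\Omega[z_1,\dots,z_s]/(z_1^{q^a},\dots,z_s^{q^a})$, and its augmentation ideal $J=(z_1,\dots,z_s)$ satisfies $J^{s(q^a-1)+1}=0$. If $u\in P$ has order $q^b$, then $u=q^{a-b}v$ for some $v\in P$, so
$$1-[u]=(1-[v])^{q^{a-b}}\in J^{q^{a-b}}.$$
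Hence $\sum_{i\in I_\chi}q^a/\operatorname{ord}(u_i)\le s(q^a-1)$. ∎

**Proof of the upper bound in Theorem 2.** Let $S$ be zero-sum free over $G=C_2^r\oplus C_q^s$. Its terms of order $2$ are linearly independent. Let $V$ be their span, and write $\dim V=r-j$. Suppose $S$ has $b$ terms of order $q$, and let $(h_i,u_i)$, for $1\le i\le N$, be its terms of order $2q$.

The images of the $h_i$ in $C_2^r/V\cong\mathbb F_2^j$ define a code $L\le\mathbb F_2^N$ of dimension at most $j$. Choose $w\in\mathbb F_2^N$ at distance $\rho(L)$ from $L$. Apply Lemma 5 with $\alpha=-1$ on the terms of order $2$, with $\alpha=1$ on the terms of order $q$, and with $\alpha_i=-(-1)^{w_i}$ on $(h_i,u_i)$.

No term of order $2$ lies in $I_\chi$, so $\chi$ is trivial on $V$. Thus there is a word $c\in L$ with $\chi(h_i)=(-1)^{c_i}$ for all $i$. The set $I_\chi$ contains every term of order $q$ and every $(h_i,u_i)$ with $c_i\ne w_i$. Therefore $b+\rho(L)\le s(q-1)$, and
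$$\mathsf k(S)=\frac{r-j}2+\frac bq+\frac N{2q}\le\mathsf k^*(G)+\frac{N-2\rho(L)-qj}{2q}\le\mathsf k^*(G)+\frac{\beta(j)-qj}{2q}.\qquad∎$$

## 3. Circuits

In this section we fix an odd prime $q$, integers $M,m\ge1$, and a set $X\subseteq\{0,1\}^M$ containing $0$. All forms have coefficients in $\mathbb F_q$. An *affine* form may have a constant term, and a *linear* form has none.

A *circuit* consists of input variables $x_1,\dots,x_M$ and a finite ordered list of gates. Each *gate* introduces $q-1$ new variables $y_1,\dots,y_{q-1}$ and one equation
$$\ell+y_1+\dots+y_{q-1}=0\quad\text{in }\mathbb F_q,$$
where $\ell$ is a linear form in the inputs and the variables of earlier gates.

A *run* assigns the value $0$ or $1$ to every variable, in such a way that the input $x$ lies in $X$ and all gate equations hold. One input may have many runs. On every run, each gate satisfies
$$\ell=0\iff y_1=\dots=y_{q-1}=0,\qquad\ \ell=1\iff y_1=\dots=y_{q-1}=1. \tag{3}$$
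By induction on the gates, **the only run with input $0$ is the all-zero run.** An affine form $f$ is linear exactly when its value $f(0)$ on this run is $0$.

To *construct* a form means to append finitely many gates and then exhibit a form in the variables of the enlarged circuit. A run of the enlarged circuit restricts to a run of the original one. So any statement that holds on every run remains true after gates are appended. All identities and equivalences below are asserted on every run.

A *bit* is an affine form whose value on every run is $0$ or $1$. We write $\wedge$ and $\vee$ for the Boolean operations on these values.

**Rounding.** Let $f$ be an affine form with $f(0)\in\{0,1\}$. We can construct a bit $R(f)$ that equals $f$ on every run on which $f\in\{0,1\}$.

- If $f(0)=0$, append a gate with $\ell=f$ and put $R(f)=y_1$.
- If $f(0)=1$, append a gate with $\ell=1-f$ and put $R(f)=1-y_1$.

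In both cases the stated property follows from (3).

**Lemma 6.** Given a bit $u$ and a linear bit $v$, we can construct linear bits $z,z'$ with $z\vee z'=u\wedge v$.

*Proof.* We have $(u+v)(0)=u(0)\in\{0,1\}$, so we may form
$$e=u+v-R(u+v).$$
If $u\wedge v=0$, then $e=0$. This applies to the all-zero run, so $e$ is linear. If $u\wedge v=1$, then $e\in\{1,2\}$.

Put $z=R(e/2)$ and $z'=e-z$. Both forms are linear. If $e=0$, then $(z,z')=(0,0)$. If $e=2$, then $(z,z')=(1,1)$. If $e=1$, then $(z,z')$ is $(0,1)$ or $(1,0)$, because $z$ is a bit. ∎

The point of the next lemma is that the number of bits does not increase.

**Lemma 7.** Given bits $u_1,\dots,u_k$, at least one of which is linear, we can construct $k$ linear bits whose disjunction is $u_1\wedge\dots\wedge u_k$.

*Proof.* We may assume that $u_1$ is linear. We use induction on $k$, the case $k=1$ being trivial. For $k\geq2$, construct linear bits $v_1,\dots,v_{k-1}$ with disjunction $u_1\wedge\dots\wedge u_{k-1}$, and put $u=u_k$.

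Starting from $c_0=0$, we construct linear bits $w_i,c_i$ for $1\le i\le k-1$ such that
$$w_1\vee\dots\vee w_i\vee c_i=u\wedge(v_1\vee\dots\vee v_i). \tag{4}$$
Suppose (4) holds for $i-1$. Then $c_{i-1}=1$ implies $u=1$, so $u-c_{i-1}$ is a bit. Lemma 6 gives linear bits $z,z'$ with
$$z\vee z'=(u-c_{i-1})\wedge v_i.$$
Put $w_i=z$ and $c_i=c_{i-1}+z'$.

If $c_{i-1}=1$, then $z=z'=0$, so $c_i=1$. If $c_{i-1}=0$, then $c_i=z'$ and $w_i\vee c_i=u\wedge v_i$. Thus $c_i$ is a linear bit and $w_i\vee c_i=c_{i-1}\vee(u\wedge v_i)$. This proves (4) for $i$.

The required $k$ bits are $w_1,\dots,w_{k-1},c_{k-1}$. ∎

An affine or linear *vector* is an $m$-tuple of affine or linear forms, respectively.

**Lemma 8 (negation).** Given an affine vector $F$ with $F(0)\ne0$, we can construct a linear vector $\neg F$ such that
$$\neg F\ne0\iff F=0.$$

*Proof.* For each coordinate $f$ of $F$, we construct $q-1$ bits that all equal $1$ exactly when $f=0$.

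- If $f(0)=0$, append a gate with $\ell=f$ and take the bits $1-y_1,\dots,1-y_{q-1}$.
- If $f(0)\ne0$, append a gate with $\ell=1-f/f(0)$ and take the linear bits $y_1,\dots,y_{q-1}$.

Both choices work by (3). The second case occurs at least once, because $F(0)\neq0$.

Lemma 7 now gives $m(q-1)$ linear bits whose disjunction is $1$ exactly when $F=0$. Split them into $m$ groups of size $q-1$, and let the coordinates of $\neg F$ be the sums of the groups. A sum of $q-1$ bits vanishes in $\mathbb F_q$ only when all of them vanish. ∎

**Lemma 9 (difference).** Let $A,B$ be linear vectors such that $B\ne0$ implies $A\ne0$. We can construct a linear vector $D$ such that
$$D\ne0\iff(A\ne0\text{ and }B=0).$$

*Proof.* Identify $\mathbb F_q^m$ with the field $\mathbb F_Q$, where $Q=q^m$. Multiplication by an element of $\mathbb F_Q$ is $\mathbb F_q$-linear. List the nonzero elements as $b_1,\dots,b_{Q-1}$. Put $A_0=A$ and
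$$A_i=\sum_{\lambda\in\mathbb F_Q^\times}\neg\,(B-b_i-\lambda A_{i-1})\qquad(1\le i\le Q-1).$$
By induction each $A_{i-1}$ is linear. So every argument of $\neg$ has constant term $-b_i\ne0$, and Lemma 8 applies.

We claim that
$$A_i\ne0\iff\bigl(A\ne0\text{ and }B\notin\{b_1,\dots,b_i\}\bigr).$$
This is clear for $i=0$. Assume it for $i-1$ and fix a run. The values $B-b_i$ and $A_{i-1}$ are not both zero, since $B=b_i$ implies $A\ne0$ and hence $A_{i-1}\ne0$.

If exactly one of the two values is zero, then no $\lambda\ne0$ satisfies $B-b_i=\lambda A_{i-1}$. Every summand of $A_i$ then vanishes. If both values are nonzero, then exactly one $\lambda\ne0$ satisfies this equation, so exactly one summand is nonzero. Hence $A_i\ne0$ if and only if $A_{i-1}\ne0$ and $B\ne b_i$, which proves the claim.

Take $D=A_{Q-1}$. ∎

Call a set $E\subseteq X$ *detectable* if some circuit has a linear vector $W$ such that, on every run,
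$$W\ne0\iff x\in E.$$
A detectable set cannot contain $0$. Let $\mathcal D$ be the family of all sets $E\subseteq X$ such that $E$ or $X\setminus E$ is detectable.

A *Dynkin system* on a finite set is a family of subsets that contains $\varnothing$ and is closed under complements and disjoint unions. Such a family is also closed under differences $E\setminus E'$ with $E'\subseteq E$.

**Proposition 10.** The family $\mathcal D$ is a Dynkin system on $X$. It contains $\{x\in X:F(x)=0\}$ for every affine map $F:\mathbb F_q^M\to\mathbb F_q^m$.

*Proof.* The vector $W=0$ detects $\varnothing$, and $\mathcal D$ is closed under complements by definition.

Two circuits on the same inputs can be merged by listing the gates of one after those of the other. So any two detectable sets can be detected in a single circuit.

Let $E,E'\in\mathcal D$ be disjoint. If neither contains $0$, then both are detectable, and the sum of the two detecting vectors detects $E\cup E'$. Otherwise we may assume $0\in E$. Then $X\setminus E$ and its subset $E'$ are both detectable, and Lemma 9 shows that $X\setminus(E\cup E')$ is detectable. In both cases $E\cup E'\in\mathcal D$.

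Finally, if $F(0)=0$, then $F$ detects the complement of its zero set. If $F(0)\ne0$, then $\neg F$ detects the zero set. ∎

## 4. Isolating the origin in a binary code

An *edge* of the cube $\{0,1\}^k$ is a set of two vertices that differ in one coordinate. The *parity* of a vertex is the parity of its Hamming weight.

**Lemma 11.** Let $k\ge1$, and let $\mathcal E$ be a Dynkin system on $\{0,1\}^k$. Suppose $\mathcal E$ contains every edge, the set of even vertices, and some set of odd cardinality. Then $\mathcal E$ contains every subset of $\{0,1\}^k$.

*Proof.* Let $u,v$ be vertices of opposite parity. A shortest path from $u$ to $v$ has an even number of vertices. Its vertex set is a disjoint union of edges, and so is its set of interior vertices. Taking the difference gives $\{u,v\}\in\mathcal E$.

Start with a member of $\mathcal E$ of odd cardinality and remove such pairs as long as possible. This leaves a member of $\mathcal E$ of odd cardinality inside a single parity class $P$. Both parity classes belong to $\mathcal E$, and $|P|=2^{k-1}$.

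Suppose $E\in\mathcal E$ and $E\subseteq P$. For $u\in E$, $u'\in P\setminus E$ and any $v\notin P$,
$$(E\setminus\{u\})\cup\{u'\}=\bigl(E\sqcup\{u',v\}\bigr)\setminus\{u,v\}\in\mathcal E.$$
So if $\mathcal E$ contains one $b$-element subset of $P$, it contains all of them.

The set of such sizes $b$ is therefore closed under nonnegative differences. It contains $2^{k-1}$ and an odd number, so by the Euclidean algorithm it contains $1$. Thus every singleton in $P$ belongs to $\mathcal E$. Removing these singletons from the pairs $\{u,v\}$ gives all other singletons, and disjoint unions then give all subsets. ∎

**Proposition 12.** Let $L\le\mathbb F_2^M$ and $m\ge1$ satisfy $\rho(L)\le m(q-1)$. Let $X=L^\perp$, regarded as a subset of $\{0,1\}^M$. Then $X\setminus\{0\}$ is detectable by a linear vector with $m$ coordinates.

*Proof.* For $T\subseteq\{1,\dots,M\}$, write $x_T$ for the restriction of $x$ to $T$, and put
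$$\mathcal E_T=\bigl\{E\subseteq\{0,1\}^T:\ \{x\in X:x_T\in E\}\in\mathcal D\bigr\}.$$
By Proposition 10, $\mathcal E_T$ is a Dynkin system. We show by induction on $|T|$ that it contains every subset of $\{0,1\}^T$.

First suppose $|T|\le m(q-1)$, and fix $a\in\{0,1\}^T$. Split $T$ into $m$ parts of size at most $q-1$, some possibly empty. In each part, the number of positions where $x$ differs from $a$ is an affine function of $x$. It vanishes modulo $q$ exactly when $x$ agrees with $a$ on that part. Proposition 10 gives $\{a\}\in\mathcal E_T$, and disjoint unions give all subsets.

Now suppose $|T|>m(q-1)$. We verify the three hypotheses of Lemma 11.

*Edges.* Whether $x_T$ lies in a given edge depends on only $|T|-1$ coordinates of $x$. By induction, every edge belongs to $\mathcal E_T$.

*Even vertices.* By the definition of covering radius, there is a set $T'$ with $|T'|\le\rho(L)<|T|$ and $\mathbf 1_T+\mathbf 1_{T'}\in L$. For every $x\in L^\perp$, the restrictions $x_T$ and $x_{T'}$ have the same parity. By induction applied to $T'$, the set of even vertices belongs to $\mathcal E_T$.

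*A set of odd cardinality.* For $0\le a<q$, let $E_a$ be the set of vertices of $\{0,1\}^T$ whose weight is congruent to $a$ modulo $q$. By Proposition 10, $E_a\in\mathcal E_T$. In $\mathbb F_2[Z]$ we have
$$(1+Z)^{|T|}\equiv\sum_{a=0}^{q-1}|E_a|\,Z^a\pmod{Z^q-1}.$$
Since $q$ is odd, $Z^q-1$ has $q>1$ distinct roots in characteristic $2$. It therefore does not divide $(1+Z)^{|T|}$, and some $|E_a|$ is odd.

Lemma 11 completes the induction. Taking $T=\{1,\dots,M\}$ gives $X\setminus\{0\}\in\mathcal D$. Since $\{0\}$ is not detectable, $X\setminus\{0\}$ is detectable. ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 13.** Let $q$ be an odd prime, and let $L\le\mathbb F_2^N$ with $N\geq1$ and $\dim L\le j$. For some $s\ge1$,
$$\Delta(C_2^j\oplus C_q^s)\ge\frac{N-2\rho(L)-qj}{2q}.$$

*Proof.* Write $L=L(h_1,\dots,h_N)$ with $h_i\in\mathbb F_2^j$. Choose integers $m\ge1$ and $t\ge0$ with
$$\rho(L)+t=m(q-1).$$
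Put $M=N+t$, and put $h_i=0$ for $N<i\le M$. The code $L'=L(h_1,\dots,h_M)$ is $L$ with $t$ zero coordinates appended, so $\rho(L')=m(q-1)$.

Apply Proposition 12 with $X=(L')^\perp=\{x:\sum_i x_ih_i=0\}$. We obtain a circuit, with $\gamma$ gates say, and a linear vector $W$ that is nonzero on every run with nonzero input. Let
$$G=\mathbb F_2^j\oplus\mathbb F_q^\gamma\oplus\mathbb F_q^m,\qquad s=\gamma+m.$$
Define a sequence $S$ over $G$ with one term $g_v$ for each variable $v$ of the circuit:

- the first component of $g_v$ is $h_i$ if $v=x_i$, and is $0$ if $v$ is a gate variable;
- the second component lists the coefficients of $v$ in the $\gamma$ gate equations;
- the third component lists the coefficients of $v$ in the $m$ coordinates of $W$.

Selecting a subsequence of $S$ amounts to assigning $0$ or $1$ to each variable. The gate equations and $W$ have no constant terms. Hence the selected terms sum to zero exactly when $x\in X$, all gate equations hold, and $W=0$. Such an assignment is a run with $W=0$. Its input is therefore $0$, so it is the all-zero run. Thus $S$ is zero-sum free.

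The terms belonging to $x_1,\dots,x_N$ have order dividing $2q$. The other $t+(q-1)\gamma$ terms have order $q$. Therefore
$$\mathsf k(S)\ge\frac N{2q}+\frac{t+(q-1)\gamma}q=\frac{N-2\rho(L)}{2q}+\frac{(q-1)s}q.$$
Subtracting $\mathsf k^*(G)=j/2+(q-1)s/q$ gives the result. ∎

We need two simple properties of $\Delta$. Let $\operatorname{soc}G$ denote the subgroup of $G$ generated by its elements of prime order.

**Lemma 14.** We have $\Delta(G\oplus G')\ge\Delta(G)+\Delta(G')$ and $\Delta(G)\ge\Delta(\operatorname{soc}G)$.

*Proof.* The union of zero-sum free sequences over $G$ and over $G'$ is zero-sum free over $G\oplus G'$, and $\mathsf k^*$ is additive. This gives the first inequality.

For the second, write $G=\bigoplus_i\langle e_i\rangle$ with $\operatorname{ord}(e_i)=p_i^{a_i}$. Take a zero-sum free sequence over $\operatorname{soc}G$. Append $p_i-1$ copies of $p_i^be_i$ for every $i$ and every $0\le b\le a_i-2$.

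Any nonempty sum of appended terms has, for some $i$, an $e_i$-coefficient between $1$ and $p_i^{a_i-1}-1$. It therefore lies outside $\operatorname{soc}G$, so the enlarged sequence is zero-sum free. Its cross number has grown by $\sum_i(p_i^{-1}-p_i^{-a_i})=\mathsf k^*(G)-\mathsf k^*(\operatorname{soc}G)$. ∎

**Proof of Theorem 2.** The upper bound on $\Delta(G)$ was proved in Section 2. Choose $j\le r$ maximizing $\beta(j)-qj$. If the maximum is $0$, equality follows from (1). Otherwise, apply Proposition 13 to a code attaining $\beta(j)$. This gives an $s_0$ with
$$\Delta(C_2^j\oplus C_q^{s_0})\ge\frac{\beta(j)-qj}{2q}.$$
By Lemma 14 and (1), the same lower bound holds for $C_2^r\oplus C_q^s$ whenever $s\ge s_0$.

In view of (1), it remains to show that $\mathsf K(G)\le\mathsf k(G)+1/(2q)$. Let $U$ be a minimal zero-sum sequence over $G$.

- If $U$ has a term of order $2q$, deleting that term leaves a zero-sum free sequence. So $\mathsf k(U)\le\mathsf k(G)+1/(2q)$.
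- If $U$ is the single term $0$, then $\mathsf k(U)=1<\mathsf k^*(G)$.
- Otherwise every term has order $2$ or $q$, and by minimality $U$ lies in one Sylow subgroup. Delete one term, which lowers the cross number by at most $1/2$. Then adjoin a zero-sum free sequence of cross number at least $1/2$ from the other Sylow subgroup. The result is zero-sum free, so $\mathsf k(U)\le\mathsf k(G)$. ∎

**Proof of Theorem 1.** If $2^{(r-1)/2}>qr$, then $\beta(r)>qr$ by Lemma 4. Theorem 2 gives an $s_0$ with $\Delta(C_2^r\oplus C_q^{s_0})>0$. If $G$ has $2$-rank at least $r$ and $q$-rank at least $s_0$, then $C_2^r\oplus C_q^{s_0}$ is a direct summand of $\operatorname{soc}G$. Lemma 14 gives $\Delta(G)>0$, and (1) gives $\mathsf K(G)>\mathsf K^*(G)$.

For $q=3$ and $r=12$, we have $\beta(12)\ge\sqrt{2048}>45$, so $\beta(12)\ge46$. Hence $\Delta(C_2^{12}\oplus C_3^s)\ge(46-36)/6=5/3$ for all large $s$.

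Finally, let $n$ be even with an odd prime divisor. By the first part, $\Delta(C_n^{t_0})>0$ for some $t_0$. Lemma 14 gives $\Delta(C_n^t)\ge\lfloor t/t_0\rfloor\,\Delta(C_n^{t_0})$, while $\mathsf k^*(C_n^t)=t\,\mathsf k^*(C_n)$. This proves the last assertion. ∎

## 6. Proof of Theorem 3

Let $S$ be zero-sum free over a group $G$ of rank $r$ and exponent $n$. For each prime power $t>1$ dividing $n$, let $S_t$ consist of the terms whose order has $t$ as its largest prime-power divisor. These subsequences partition $S$. Put
$$n_t=\gcd\bigl(n,\operatorname{lcm}(1,2,\dots,t)\bigr).$$

Fix a prime $q\mid n$, and write $G=H\oplus P$, where $P$ is the Sylow $q$-subgroup. Let $t>1$ be a power of $q$ dividing $n$. Every term $(h,u)$ of $S_t$ has $\operatorname{ord}(u)=t$, and $h$ lies in the subgroup $H_t=\{h\in H:n_th=0\}$. This subgroup has order at most $n_t^r$.

For each term $(h,u)$ of $S_t$, independently choose $\alpha$ uniformly among the $\operatorname{ord}(h)$-th roots of unity in $\Omega$. For $\chi\in\widehat{H_t}$, let $Y_t(\chi)$ be the number of terms of $S_t$ with $\alpha\chi(h)=1$. This is a sum of independent indicator variables, with mean $\sum1/\operatorname{ord}(h)=t\,\mathsf k(S_t)$.

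An indicator $\xi$ of probability $p$ satisfies $\mathbb E\,e^{-\xi}\le1-p/2\le e^{-p/2}$. Hence
$$\mathbb E\sum_{\chi\in\widehat{H_t}}e^{-Y_t(\chi)}\le n_t^r\,e^{-t\,\mathsf k(S_t)/2}.$$
We can therefore fix the numbers $\alpha$ so that
$$Y_t(\chi)\ge\tfrac12\,t\,\mathsf k(S_t)-r\log n_t\qquad\text{for every }\chi\in\widehat{H_t}.$$

Do this for every such power $t$ of $q$, and apply Lemma 5 to the union of these subsequences $S_t$. It gives a $\chi\in\widehat H$ with $\sum_tY_t(\chi|_{H_t})/t\le r$. Consequently
$$\sum_t\mathsf k(S_t)\le2r+2r\sum_t\frac{\log n_t}t,$$
where $t$ runs over these powers of $q$. Summing over the primes $q\mid n$ gives
$$\mathsf k(S)\le2r\,\omega(n)+2r\sum_{\substack{t\mid n,\ t>1\\ t\text{ a prime power}}}\frac{\log n_t}t.$$

Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,t)=O(t)$ shows that the primes $t$ contribute $O(\omega(n))$ to the last sum. For the remaining $t$, use $\log n_t\le\omega(n)\log t$. Their contribution is at most
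$$\omega(n)\sum_{p\text{ prime}}\ \sum_{b\ge2}\frac{b\log p}{p^b}=O(\omega(n)).$$
This proves $\mathsf k(G)\le C\,r\,\omega(n)$. The last assertion follows from $\mathsf k^*(C_n^r)\ge r\,\omega(n)/2$. ∎

## 7. Remaining questions

The proof is constructive, but the value of $s_0$ it produces is enormous, and we have not tried to minimize it. It would be interesting to find a small counterexample.

Our counterexamples have even order and large rank. The argument does not decide the Krause–Zahlten conjecture for cyclic groups or for groups of odd order. It also does not decide the analogous conjecture of Gao and Wang on unique factorization sequences (see [He, Conjecture 2]).

Finally, Theorems 1 and 3 show that the supremum of $\mathsf k(G)/\mathsf k^*(G)$ over the groups $C_n^r$ is finite and greater than $1$. Is it finite over all finite abelian groups?
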